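\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Cube Root Seidel Matrices with Two Eigenvalues]{A Short Proof of the Characterization of Cube Root Seidel Matrices with Two Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bodmann, Paulsen and Tomforde that fourteen counting equations determine whether a Seidel matrix of cube roots of unity belongs to an equiangular tight frame. We collect the nine counts in these equations into three complex numbers, whose Fourier transform can be read from the square of the matrix. Inverting this transform gives necessity and sufficiency together. We also recover the formulation for directed graphs and recall a direct construction of arbitrarily large examples.
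\end{abstract}

\maketitle

\section{Introduction}

Equiangular tight frames are optimal packings of lines, and they are used to encode signals that may suffer erasures (see, e.g., \cite{HP04,SH03}). Such a frame is described by a Seidel matrix with two eigenvalues \cite{LS73,HP04}. When the matrix is real, it records the edges of a graph, and the condition on its eigenvalues can be checked by counting common neighbors.

Bodmann, Paulsen and Tomforde \cite[Theorem~3.1]{BPT09} found the corresponding counting conditions for Seidel matrices containing cube roots of unity. Their proof first determines how often each root occurs in a row or column. It then sets up two systems of eight linear equations in nine unknowns and row reduces each of them. Later papers treat fourth roots \cite{DHS10}, roots of prime order \cite{BE10}, and complex two-graphs \cite{HS14}. For roots of prime order, the matrices with two eigenvalues also correspond to cyclic distance-regular covers of complete graphs \cite{GH92,CGSZ16}, see also \cite{IM22}. The parameters of a cover give sums of three of the nine unknowns, so a linear system still has to be solved to reach the equations of \cite{BPT09} by that route.

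The purpose of this paper is to obtain all of these equations from one identity. Its source is the observation that three cube roots of unity with product $1$ form a geometric progression. Sorting indices by the ratio of this progression turns the problem into a Fourier transform of length three. This removes the preliminary count for rows and columns, both linear systems, and both row reductions. We retain from \cite{BPT09} the standard form, the nine counts, and the comparison of coefficients of roots of unity. Characters of cyclic groups are a standard tool in the subject \cite{GH92}; what we add is the sorting by ratios.

The remainder of the introduction fixes terminology. Section~2 contains the identity, and in Section~3 we deduce the characterization, Theorem~\ref{main}. Its proof uses no result from the literature. Section~4 translates the theorem to directed graphs, and Section~5 gives examples.

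\subsection{Seidel Matrices and Frames}

Vectors $f_1,\dots,f_n$ in $\C^k$ form an \emph{equiangular $(n,k)$-frame} if $\sum_i|\langle x,f_i\rangle|^2=\|x\|^2$ for all $x\in\C^k$, their norms are equal, and $|\langle f_i,f_j\rangle|$ is the same for all $i\ne j$. For $0<k<n$, the Gram matrix is then $(k/n)I$ plus a positive multiple of a \emph{Seidel matrix} $Q$, meaning a self-adjoint matrix with zeros on the diagonal and unimodular entries elsewhere. One calls $Q$ the \emph{signature matrix} of the frame. By \cite[Theorem~3.3]{HP04}, an $n\times n$ Seidel matrix with $n\ge2$ is a signature matrix if and only if it has exactly two eigenvalues, if and only if
\begin{equation}\label{quad}
Q^2=(n-1)I+\mu Q
\end{equation}
for some real $\mu$. In that case $k$ is the multiplicity of the positive eigenvalue. We work with \eqref{quad} throughout, and we write $\omega=\exp(2\pi \mathrm{i}/3)$.

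\begin{definition}
A Seidel matrix with off-diagonal entries in $\{1,\omega,\omega^2\}$ is a \emph{cube root Seidel matrix}. It is in \emph{standard form} if $Q_{1i}=Q_{i1}=1$ for all $i\ge2$. A matrix in standard form is \emph{nontrivial} if one of its entries is $\omega$.
\end{definition}

If $D=\operatorname{diag}(1,Q_{12},\dots,Q_{1n})$, then $DQD^*$ is in standard form and satisfies \eqref{quad} exactly when $Q$ does. Nothing is lost, therefore, by considering only matrices in standard form.

\section{An identity for cube root Seidel matrices}

Let $Q$ be an $n\times n$ cube root Seidel matrix in standard form, with $n\ge3$. By a \emph{pair} we mean an ordered pair $(i,j)$ of distinct indices in $\{2,\dots,n\}$. Given a pair, put $q=Q_{ij}$ and count the $n-2$ indices $\ell\ne i,j$ according to the values of $Q_{i\ell}$ and $Q_{\ell j}$. We name the nine counts as in \cite{BPT09}:
\[
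\begin{array}{l|ccc}
 & Q_{\ell j}=1 & Q_{\ell j}=\omega & Q_{\ell j}=\omega^2\\ \hline
Q_{i\ell}=1 & C & B & A\\
Q_{i\ell}=\omega & \gamma & \beta & \alpha\\
Q_{i\ell}=\omega^2 & c & b & a
\end{array}
\]
Summing $Q_{i\ell}$ over those $\ell$ for which the ratio $Q_{\ell j}/Q_{i\ell}$ equals $1$, $\omega$ or $\omega^2$, respectively, gives the three numbers
\begin{equation}\label{XYZ}
X=C+\beta\omega+a\omega^2,\quad
Y=B+\alpha\omega+c\omega^2,\quad
Z=A+\gamma\omega+b\omega^2 .
\end{equation}

\begin{lemma}\label{identity}
For every pair $(i,j)$,
\begin{align*}
X+Y+Z&=(Q^2)_{i1}+1-q,\\
X+\omega Y+\omega^2Z&=(Q^2)_{1j}+1-q,\\
X+\omega^2Y+\omega Z&=(Q^2)_{ji}.
\end{align*}
\end{lemma}

\begin{proof}
If $Q_{i\ell}=x$ and $Q_{\ell j}=\rho x$, then $Q_{j\ell}Q_{\ell i}=\overline{\rho x^2}=\rho^2x$. Hence the three left-hand sides are the sums over $\ell\ne i,j$ of $Q_{i\ell}$, of $Q_{\ell j}$, and of $Q_{j\ell}Q_{\ell i}$. The last sum is $(Q^2)_{ji}$. The first two are the sums of row $i$ and of column $j$ with the entry $q$ omitted. Since $Q$ is in standard form, the full row and column have sums $(Q^2)_{i1}+1$ and $(Q^2)_{1j}+1$.
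\end{proof}

\begin{proposition}\label{criterion}
Let $\mu$ be real. Then \eqref{quad} holds if and only if every pair with $q\in\{1,\omega\}$ satisfies
\begin{equation}\label{solved}
3X=2s+t,\qquad 3Y=\omega(t-s),\qquad 3Z=\omega^2(t-s),
\end{equation}
where $s=\mu+1-q$ and $t=\mu\bar q$.
\end{proposition}

\begin{proof}
The left-hand sides in Lemma~\ref{identity} form the Fourier transform of $(X,Y,Z)$. This transform is bijective, with inverse
\[
(u,v,w)\mapsto\tfrac13\,(u+v+w,\ u+\omega^2v+\omega w,\ u+\omega v+\omega^2w).
\]
Thus \eqref{solved} says that the transform equals $(s,s,t)$. By the lemma, this means that \eqref{quad} holds in the positions $(i,1)$, $(1,j)$ and $(j,i)$.

Any two indices in $\{2,\dots,n\}$ can be ordered so that $q\in\{1,\omega\}$. As $n\ge3$, these positions and their transposes therefore include all off-diagonal positions. The result follows, because both sides of \eqref{quad} are self-adjoint and have all diagonal entries equal to $n-1$.
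\end{proof}

\section{The equations for cube root signature matrices}

We now list the conditions of Bodmann, Paulsen and Tomforde, with their numbering. Define $e$ by $3e+\mu+2=n$. For a pair with $Q_{ij}=\omega$, the conditions are
\begin{align}
\alpha-B&=-(2\mu+1)/3, \tag{Eq.~1}\\
\beta-C&=-(2\mu+4)/3, \tag{Eq.~2}\\
\gamma+B+C&=n/3+\mu, \tag{Eq.~3}\\
a-C&=-(\mu+2)/3, \tag{Eq.~4}\\
b+B+C&=(n+\mu-1)/3, \tag{Eq.~5}\\
c-B&=(1-\mu)/3, \tag{Eq.~6}\\
A+B+C&=(n+2\mu+1)/3. \tag{Eq.~7}
\end{align}
For a pair with $Q_{ij}=1$, whose counts carry primes in \cite{BPT09}, they are
\begin{align}
\alpha&=B, \tag{Eq.~8}\\
\beta&=C-\mu, \tag{Eq.~9}\\
\gamma&=e+\mu-B-C, \tag{Eq.~10}\\
a&=C-\mu, \tag{Eq.~11}\\
b&=e+\mu-B-C, \tag{Eq.~12}\\
c&=B, \tag{Eq.~13}\\
A&=e+\mu-B-C. \tag{Eq.~14}
\end{align}

\begin{theorem}[Theorem~3.1 of \cite{BPT09}]\label{main}
Let $Q$ be an $n\times n$ cube root Seidel matrix in standard form, with $n\ge3$, and let $\mu$ be real. Then $Q^2=(n-1)I+\mu Q$ if and only if Eq.~1--Eq.~7 hold for every pair with $Q_{ij}=\omega$ and Eq.~8--Eq.~14 hold for every pair with $Q_{ij}=1$.
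\end{theorem}

\begin{proof}
By Proposition~\ref{criterion}, it suffices to show that the seven equations for a pair are equivalent to \eqref{solved}. For $q=1$, condition \eqref{solved} reads $X=\mu$ and $Y=Z=0$. For $q=\omega$, it reads
\begin{align*}
3X&=(2\mu+2)-2\omega+\mu\omega^2,\\
3Y&=\mu-(\mu+1)\omega+\omega^2,\\
3Z&=1+\mu\omega-(\mu+1)\omega^2.
\end{align*}
We have $u_0+u_1\omega+u_2\omega^2=(u_1-u_0)\omega+(u_2-u_0)\omega^2$, and $\omega,\omega^2$ are linearly independent over the reals. Comparing with \eqref{XYZ}, we see that \eqref{solved} holds precisely when six differences take the following values:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
 & \beta-C & a-C & \alpha-B & c-B & \gamma-A & b-A\\ \hline
q=\omega & -\frac{2\mu+4}{3} & -\frac{\mu+2}{3} & -\frac{2\mu+1}{3} & \frac{1-\mu}{3} & \frac{\mu-1}{3} & -\frac{\mu+2}{3}\\
q=1 & -\mu & -\mu & 0 & 0 & 0 & 0
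\end{array}
\]
The first row is Eq.~1--Eq.~6, with Eq.~7 subtracted from Eq.~3 and Eq.~5. The second row is Eq.~8--Eq.~13, with Eq.~14 subtracted from Eq.~10 and Eq.~12.

It remains to see that the rows imply Eq.~7 and Eq.~14, respectively. The nine counts total $n-2$, so the six differences add up to $n-2-3(A+B+C)$. The first row adds up to $-2\mu-3$, which gives Eq.~7, and the second adds up to $-2\mu$, which gives Eq.~14.
\end{proof}

\begin{remark}
In \cite{BPT09} the matrix is assumed to be nontrivial, which implies $n\ge3$. Taking $\mu$ real is no restriction, since each of \eqref{quad}, Eq.~1 and Eq.~9 forces it. The proof also explains why each system has two free variables. Adding a constant to the three counts in $X$, in $Y$, or in $Z$ leaves that number unchanged, and the only constraint on the three constants is that they sum to zero.
\end{remark}

The restrictions on the parameters found in \cite[Section~3]{BPT09} follow from the theorem much as they do there. We include the argument for completeness.

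\begin{corollary}
Let $Q$ be a nontrivial cube root Seidel matrix in standard form that satisfies \eqref{quad}. Then $\mu$, $e$ and the eigenvalues $\lambda_1,\lambda_2$ of $Q$ are integers with
\[
n\equiv e\equiv0,\qquad \mu\equiv1,\qquad \lambda_1\equiv\lambda_2\equiv2 \pmod 3,
\]
and $1-n/3\le\mu\le n/3-2$.
\end{corollary}

\begin{proof}
Choose a pair with $Q_{ij}=\omega$. By Eq.~6, $\mu$ is an integer congruent to $1$ modulo $3$, and then $3$ divides $n$ by Eq.~3. The index $\ell=1$ shows that $C\ge1$, so Eq.~3 also gives the lower bound on $\mu$. The sum of Eq.~1, Eq.~2 and Eq.~5 is $\alpha+\beta+b=n/3-\mu-2$, which gives the upper bound.

The eigenvalues are the roots $(\mu\pm\sqrt\Delta)/2$ of $p(x)=x^2-\mu x-(n-1)$, where $\Delta=\mu^2+4(n-1)$. Since $Q$ has trace zero, the nonzero integer $n\mu$ is an integer multiple of $\sqrt\Delta$. The roots are therefore rational, and they are integers because $p$ is monic with integer coefficients. Finally, $p(x)\equiv(x+1)^2$ modulo $3$. Thus both roots are congruent to $2$, and $9$ divides $(\lambda_1+1)(\lambda_2+1)=p(-1)=-3e$.
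\end{proof}

\section{Directed graphs}

To a cube root Seidel matrix $Q$ in standard form we associate, following \cite{BPT09}, the directed graph $G$ on $\{2,\dots,n\}$ that has an edge from $i$ to $j$ when $Q_{ij}=\omega$. Every directed graph on $m=n-1$ vertices without loops or opposite edges arises in this way, and $Q$ is nontrivial exactly when $G$ has an edge. The graph is \emph{$e$-regular} if all in-degrees and out-degrees equal $e$.

The nine counts of a pair $(i,j)$ classify the other vertices by the way they are joined to $i$ and $j$. The only change is that the index $1$ is not a vertex, so that the number of vertices joined to neither is $C_1=C-1$. Substituting
\[
n=m+1,\qquad \mu=m-3e-1,\qquad C=C_1+1
\]
in Eq.~1--Eq.~14 produces the conditions of \cite[Theorem~5.2]{BPT09}, which we call the \emph{graph equations}. The next result contains that theorem, and shows that its regularity condition is automatic.

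\begin{corollary}
Let $m\ge2$ and $\mu=m-3e-1$. Then $Q$ satisfies \eqref{quad} if and only if $G$ satisfies the graph equations. In this case $G$ is $e$-regular, and $Q$ is nontrivial if and only if $e>0$.
\end{corollary}

\begin{proof}
The equivalence restates Theorem~\ref{main}. Suppose that \eqref{quad} holds and that the vertex $i$ has out-degree $d$ and in-degree $d'$. Then
\[
\mu=(Q^2)_{i1}=(m-1-d-d')+d\omega+d'\omega^2 .
\]
Taking imaginary parts gives $d=d'$. Hence $\mu=m-1-3d$, that is, $d=e$. In particular, $G$ has an edge exactly when $e>0$.
\end{proof}

\section{Examples of arbitrarily large size}

In \cite{BPT09}, examples of size $9^r$ are built from an explicit $9\times9$ matrix by Kronecker products. They can also be obtained in one step from a symplectic form. This construction is known: it is the matrix version of the Thas--Somma covers, see \cite[Section~4]{CGSZ16}. For other sizes, including $n=36$, see \cite{Sz13}.

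\begin{theorem}[Theorem~6.3 of \cite{BPT09}]
Let $r\ge1$ and $n=9^r$. Then some nontrivial $n\times n$ cube root Seidel matrix satisfies $Q^2=(n-1)I-2Q$.
\end{theorem}

\begin{proof}
For $u,v\in\F_3^{2r}$ set $[u,v]=\sum_{h=1}^r(u_hv_{r+h}-u_{r+h}v_h)$, and define $H_{uv}=\omega^{[u,v]}$, listing the zero vector first. The form is alternating and nonzero, so $Q=H-I$ is a nontrivial cube root Seidel matrix in standard form. The form is also nondegenerate, so
\[
(H^2)_{uw}=\sum_v\omega^{[u-w,v]}
\]
equals $n$ if $u=w$ and $0$ otherwise. Thus $(Q+I)^2=nI$.
\end{proof}

Since $H$ has trace $n$ and eigenvalues $\pm3^r$, the matrix $Q$ is the signature matrix of an equiangular $(9^r,(9^r+3^r)/2)$-frame.

\begin{thebibliography}{99}

\bibitem{BE10}
B.~G. Bodmann and H.~J. Elwood, \emph{Complex equiangular Parseval frames and Seidel matrices containing $p$th roots of unity}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4387--4404.

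\bibitem{BPT09}
B.~G. Bodmann, V.~I. Paulsen, and M.~Tomforde, \emph{Equiangular tight frames from complex Seidel matrices containing cube roots of unity}, Linear Algebra Appl. \textbf{430} (2009), 396--417. Results are numbered as in arXiv:0805.2014.

\bibitem{CGSZ16}
G.~Coutinho, C.~Godsil, M.~Shirazi, and H.~Zhan, \emph{Equiangular lines and covers of the complete graph}, Linear Algebra Appl. \textbf{488} (2016), 264--283; arXiv:1504.00085.

\bibitem{DHS10}
D.~M. Duncan, T.~R. Hoffman, and J.~P. Solazzo, \emph{Equiangular tight frames and fourth root Seidel matrices}, Linear Algebra Appl. \textbf{432} (2010), 2816--2823.

\bibitem{GH92}
C.~D. Godsil and A.~D. Hensel, \emph{Distance regular covers of the complete graph}, J. Combin. Theory Ser. B \textbf{56} (1992), 205--238.

\bibitem{HS14}
T.~R. Hoffman and J.~P. Solazzo, \emph{Complex two-graphs via equiangular tight frames}, arXiv:1408.0334.

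\bibitem{HP04}
R.~B. Holmes and V.~I. Paulsen, \emph{Optimal frames for erasures}, Linear Algebra Appl. \textbf{377} (2004), 31--51.

\bibitem{IM22}
J.~W. Iverson and D.~G. Mixon, \emph{Doubly transitive lines I: Higman pairs and roux}, J. Combin. Theory Ser. A \textbf{185} (2022), 105540; arXiv:1806.09037.

\bibitem{LS73}
P.~W.~H. Lemmens and J.~J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{SH03}
T.~Strohmer and R.~W. Heath, Jr., \emph{Grassmannian frames with applications to coding and communication}, Appl. Comput. Harmon. Anal. \textbf{14} (2003), 257--275.

\bibitem{Sz13}
F.~Sz\"oll\H{o}si, \emph{Complex Hadamard matrices and equiangular tight frames}, Linear Algebra Appl. \textbf{438} (2013), 1962--1967; arXiv:1104.2940.

\end{thebibliography}

\end{document}
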